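\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{setspace}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\s}{\succcurlyeq}

\begin{document}
\onehalfspacing

\title{\textsc{A Witness for Unforeseen Evidence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{piermont} characterizes extended Bayesianism, a rule for updating under growing awareness, both by a condition on beliefs and by a condition on bets. I give a short, self-contained proof of this theorem. The interim belief that the rule requires is written down in one formula: the largest multiple of the posterior that fits under the prior, plus at most one point mass in each cell of the old partition. The argument has no case distinctions and uses no result on extending measures. The same formula gives the countable and multi-period versions of the theorem.

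\bigskip
\noindent\emph{Key words: extended Bayesianism; growing awareness; superconditioning.}
\end{abstract}

\section{Fitting a Posterior under a Prior}

A decision maker (DM) may learn an event that she had never thought of, and to which she therefore gave no probability. \citet{piermont} calls her response \emph{extended Bayesian} if it can be reproduced in two steps: extend the prior to the new events, and then condition. His main theorem says how to recognize such a response without seeing the extension. The substance of the proof is to build the extension from the prior and the posterior, and this paper shows that a subtraction suffices.

\begin{ex}
An engineer believes that a pump has failed because of its motor ($A$), its valve ($B$), or its seal ($C$), with probabilities $\frac15,\frac25,\frac25$. She then discovers that valves and seals each fail in two ways, $B1,B2$ and $C1,C2$, and an inspection excludes $B2$ and $C2$. Her new probabilities for $A,B1,C1$ are $\frac25,\frac25,\frac15$.

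The largest multiple of this posterior that fits under the prior is one half of it, namely $\frac15,\frac15,\frac1{10}$. Subtracting it from the prior leaves $0,\frac15,\frac3{10}$. Put the remainder $\frac15$ on $B2$ and the remainder $\frac3{10}$ on $C2$. Together with the halved posterior, these masses form an extension of the prior, and conditioning it on the inspection returns the posterior.
\end{ex}

The recipe can be carried out as long as some positive multiple fits and every cell with a positive remainder contains an excluded state to receive it. These two provisos turn out to be Piermont's two conditions on beliefs. A failure also shows up in the DM's bets.

\addtocounter{ex}{-1}
\begin{ex}[continued]
Suppose the new probabilities were $\frac15,\frac35,\frac15$ instead. The largest multiple that fits is now $\frac23$. It leaves a remainder of $\frac1{15}$ on $A$, where nothing has been excluded. Correspondingly, the engineer begins indifferent between two utils on $A$ and one util on $B$, and ends up strictly preferring the bet on $B$, although the inspection ruled out no part of $A$.
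\end{ex}

Section \ref{sec:eb} recalls the definitions, all of which are Piermont's, and Section \ref{sec:bets} proves the main theorem. Sections \ref{sec:inf} and \ref{sec:rep} reuse the proof for countable state spaces and for several periods. Section \ref{sec:lit} compares it with the original and credits its ingredients.

\section{Extended Bayesianism}
\label{sec:eb}

Until Section \ref{sec:inf}, the state space $\W$ is finite. The DM has a prior $\pi_0$ on a $\sigma$-algebra $\Sigma_0$ and a posterior $\pi_1$ on a $\sigma$-algebra $\Sigma_1\supseteq\Sigma_0$. The \emph{cells} are the minimal non-empty members of $\Sigma_0$. They partition $\W$, and each member of $\Sigma_0$ is a union of cells. Write $S_t$ for the smallest member of $\Sigma_t$ with $\pi_t$-probability one, so that an event in $\Sigma_t$ has $\pi_t$-probability zero exactly when it is disjoint from $S_t$. The evidence is $S_1$, and its outer probability is $\pi_0^*(S_1)=\inf\{\pi_0(F)\mid S_1\subseteq F\in\Sigma_0\}$.

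\begin{definition}
The pair $(\pi_0,\pi_1)$ satisfies \emph{extended Bayesianism} (EB) if some probability $\bar\pi$ on $\Sigma_1$, called a \emph{witness}, has the following properties.
\begin{enumerate}
\item[\textsc{eb1}] It extends $\pi_0$.
\item[\textsc{eb2}] If $\pi_0^*(S_1)>0$, then $\bar\pi(S_1)>0$ and $\pi_1=\bar\pi(\,\cdot\mid S_1)$.
\end{enumerate}
\end{definition}

Every extension $\bar\pi$ of $\pi_0$ has $\bar\pi(S_1)\le\pi_0^*(S_1)$. So EB holds with $\pi_0^*(S_1)>0$ if and only if there are an extension $\bar\pi$ and a number $b>0$, necessarily $\bar\pi(S_1)$, such that
\begin{equation}
\label{eq:witness}
\bar\pi(E\cap S_1)=b\,\pi_1(E)\qquad\text{for all }E\in\Sigma_1.
\end{equation}

\subsection{A Condition on Beliefs}

The next condition refers only to the two observed beliefs.

\begin{definition}
The posterior $\pi_1$ is \emph{commensurate} to $\pi_0$ if
\begin{enumerate}
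\item[\textsc{c1}] $\pi_1(F)=0$ for every $F\in\Sigma_0$ with $\pi_0(F)=0$, and
\item[\textsc{c2}] $\pi_0(E)\pi_1(F)\le\pi_1(E)\pi_0(F)$ for all $E,F\in\Sigma_0$ with $E\subseteq S_1$.
\end{enumerate}
\end{definition}

Theorem 1 of \citet{piermont} states that this is equivalent to EB with $\pi_0^*(S_1)>0$. That equivalence is part of the theorem proved in the next section.

\section{Bets and the Main Theorem}
\label{sec:bets}

Prizes lie in a convex set $X$ with a worst element $w$. The utility index $u:X\to\mathbb R_+$ is continuous and non-constant, is the same at both dates, and has $u(w)=0$. Its range is thus a non-degenerate interval containing $0$, and we rescale $u$ so that $[0,1]\subseteq u(X)$. At date $t$, the preference $\s_t$ ranks the $\Sigma_t$-measurable acts $f:\W\to X$ by their expected utility $V_t(f)$ under $(\pi_t,u)$. For $E\in\Sigma_t$, the act $f_E$ equals $f$ on $E$ and $w$ elsewhere. In particular, the bet $x_E$ with prize $x\in X$ is worth $V_t(x_E)=u(x)\pi_t(E)$.

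An event $E\in\Sigma_t$ is \emph{$t$-null} if the acts $f_E$ are all indifferent at date $t$, which happens exactly when $\pi_t(E)=0$. An event in $\Sigma_1$ is \emph{discarded} if it is $1$-null and is contained in no $0$-null member of $\Sigma_0$.

\begin{definition}
The pair $(\s_0,\s_1)$ is \emph{extension consistent} if, for $x,y\in X$ and $E,F\in\Sigma_0$, a reversal $x_E\s_0y_F$ and $y_F\succ_1x_E$ can occur only when $E$ contains a discarded event.
\end{definition}

\begin{thm}[Piermont, Theorem 3]
\label{thm:main}
For the preferences $\s_0,\s_1$ represented by $(\pi_0,u)$ and $(\pi_1,u)$, these statements are equivalent:
\begin{enumerate}
\item[(i)] $(\pi_0,\pi_1)$ satisfies EB and $\pi_0^*(S_1)>0$;
\item[(ii)] $(\s_0,\s_1)$ is extension consistent;
\item[(iii)] $\pi_1$ is commensurate to $\pi_0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{(i) implies (ii).} With $\bar\pi$ and $b$ as in \eqref{eq:witness},
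\begin{equation}
\label{eq:split}
\pi_0(E)=b\,\pi_1(E)+\bar\pi(E\setminus S_1)\qquad\text{for all }E\in\Sigma_0.
\end{equation}
If $E$ contains no discarded event, then the $1$-null event $E\setminus S_1$ lies in a $0$-null event, so the last term vanishes. Hence $x_E\s_0y_F$ gives
\[
b\,V_1(x_E)=V_0(x_E)\ge V_0(y_F)\ge b\,V_1(y_F),
\]
and there is no reversal.

\emph{(ii) implies (iii).} Let $E,F\in\Sigma_0$ with $E\subseteq S_1$. The only $1$-null sub-event of $E$ is $\emptyset$, which is not discarded. So for all utility levels $p,q\in[0,1]$,
\[
p\,\pi_0(E)\ge q\,\pi_0(F)\quad\Longrightarrow\quad p\,\pi_1(E)\ge q\,\pi_1(F).
\]
Taking $(p,q)=(0,1)$ and $E=\emptyset$ gives \textsc{c1}. Taking $(p,q)=(\pi_0(F),\pi_0(E))$ gives \textsc{c2}.

\emph{(iii) implies (i).} Put
\begin{equation}
\label{eq:beta}
\beta=\inf\Big\{\frac{\pi_0(F)}{\pi_1(F)}\ \Big|\ F\in\Sigma_0,\ \pi_1(F)>0\Big\},
\end{equation}
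which is positive by \textsc{c1} and finiteness. Each cell $A$ has a remainder $\rho(A)=\pi_0(A)-\beta\pi_1(A)\ge0$. If $A\subseteq S_1$, then dividing \textsc{c2} (with $E=A$) by $\pi_1(F)$ and taking the infimum gives $\pi_0(A)\le\beta\pi_1(A)$, so $\rho(A)=0$. Every cell with $\rho(A)>0$ therefore contains a state $\w_A\notin S_1$. With $\delta_\w$ the unit mass at $\w$, define a measure on $\Sigma_1$ by
\begin{equation}
\label{eq:formula}
\bar\pi=\beta\,\pi_1+\sum_{A:\ \rho(A)>0}\rho(A)\,\delta_{\w_A}.
\end{equation}
It gives each cell $A$ the mass $\beta\pi_1(A)+\rho(A)=\pi_0(A)$, so it is a probability extending $\pi_0$. No $\w_A$ lies in $S_1$, so \eqref{eq:witness} holds with $b=\beta$.
\end{proof}

\section{Countable State Spaces}
\label{sec:inf}

Now let $\W$ be at most countable. The intersection of any family of subsets of $\W$ is already the intersection of a countable subfamily: keep one set for each excluded state. So the supports $S_t$ still exist, and $\W$ is still partitioned into cells that belong to $\Sigma_0$. However, the infimum in \eqref{eq:beta} can now vanish even under \textsc{c1}.

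\begin{definition}
The posterior $\pi_1$ is \emph{boundedly commensurate} to $\pi_0$ if it is commensurate to $\pi_0$ and the number $\beta$ in \eqref{eq:beta} is positive.
\end{definition}

\begin{thm}[Piermont, Theorem 4]
\label{thm:inf}
On an at most countable state space, EB holds with $\pi_0^*(S_1)>0$ exactly when $\pi_1$ is boundedly commensurate to $\pi_0$.
\end{thm}

\begin{proof}
The proof that (iii) implies (i) used finiteness only to obtain $\beta>0$, so bounded commensurability is sufficient. Conversely, \eqref{eq:split} shows that $\pi_0\ge b\pi_1$ on $\Sigma_0$, with equality on subsets of $S_1$. This gives \textsc{c1} and $\beta\ge b>0$. For $E\subseteq S_1$ it also gives $\pi_0(E)\pi_1(F)=b\,\pi_1(E)\pi_1(F)\le\pi_1(E)\pi_0(F)$, which is \textsc{c2}.
\end{proof}

Uncountable state spaces, which Piermont discusses informally, are not treated here.

\section{Several Rounds of Evidence}
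\label{sec:rep}

A point mass is a probability on every $\sigma$-algebra, however fine. Formula \eqref{eq:formula} can therefore be substituted into itself. Let $\W$ be at most countable, and let $\pi_0,\dots,\pi_N$ be probabilities on $\Sigma_0\subseteq\dots\subseteq\Sigma_N$, with supports $S_0,\dots,S_N$.

\begin{thm}[Piermont, Theorem 5]
Suppose that $(\pi_n,\pi_{n+1})$ satisfies EB and $\pi_n^*(S_{n+1})>0$ for each $n<N$. Then $\pi_0$ has an extension $\bar\pi$ to $\Sigma_N$ such that, for every $n\le N$, $\bar\pi(S_n)>0$ and $\bar\pi(\,\cdot\mid S_n)$ agrees with $\pi_n$ on $\Sigma_n$. Moreover, $(\pi_n,\pi_m)$ satisfies EB whenever $n\le m$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:inf}, each belief is boundedly commensurate to its predecessor. Applying \textsc{c1} to $\W\setminus S_n$ gives $S_{n+1}\subseteq S_n$. We use induction on $N$, the case $N=0$ being trivial. Let $\mu$ be the extension of $\pi_1$ obtained for the sequence $\pi_1,\dots,\pi_N$, and define $\bar\pi$ on $\Sigma_N$ by writing $\mu$ in place of $\pi_1$ in \eqref{eq:formula}. Nothing changes on $\Sigma_1$, so $\bar\pi$ extends $\pi_0$, which settles $n=0$. On subsets of $S_1$ we have $\bar\pi=\beta\mu$, so $\bar\pi(S_n)>0$ and $\bar\pi(\,\cdot\mid S_n)=\mu(\,\cdot\mid S_n)$ for $n\ge1$. Finally, this conclusion, applied to $\pi_n,\dots,\pi_m$, supplies a witness for $(\pi_n,\pi_m)$.
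\end{proof}

\section{Notes on Earlier Work}
\label{sec:lit}

All three theorems are due to \citet{piermont}, whose proof is the only earlier one I know. Theorem numbers and comparisons refer to the latest arXiv version of that paper. The order of the implications in Theorem \ref{thm:main} is his, and so are the bets used to derive \textsc{c1} and \textsc{c2}. My proof that (i) implies (ii) condenses his calculation into the identity \eqref{eq:split}.

The main saving is in the construction of the witness. Piermont also scales the posterior and subtracts it from the prior. After two preliminary remarks, he chooses the scale in different ways according to whether $S_1$ contains a non-empty member of $\Sigma_0$, and he treats the scale $1$ separately. He then introduces three auxiliary $\sigma$-algebras and defines the remainder on the sets $F\setminus S_1$, for $F\in\Sigma_0$. This obliges him to check that the value does not depend on the representative $F$, and afterwards to invoke an extension of the remainder to a finer algebra. Here the scale is always the largest possible, which removes the cases and the preliminary remarks. The remainder stays on the cells, where it is well defined from the start, and \eqref{eq:formula} makes the extension explicit.

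Writing a prior as a multiple of the posterior plus a remainder is the idea behind the superconditioning theorem of \citet{dz}. They show that, on a countable space, one probability can be obtained from another by conditioning in some enlarged space exactly when it is bounded by a multiple of the other. \citet{huttegger} extends this result, and \citet{molavi} uses the same decomposition, assigning the remainder to a signal that is never observed. In the superconditioning theorem one may invent new states to hold the remainder. Under EB the states and the evidence are given, and \textsc{c2} is what guarantees that there is room.

The use of point masses is also familiar. \citet{wagner} builds priors for a given posterior by mixing it with a point mass outside the evidence. \citet{hp} use extensions that put the whole probability of each coarse hypothesis on one of its refinements. Formula \eqref{eq:formula} combines these devices with the largest admissible scale. None of the results cited in this section is needed in the proofs above.

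\end{document}
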